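\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{tw}{Theorem}[section]
\newtheorem{prop}[tw]{Proposition}
\newtheorem{lem}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\theoremstyle{remark}
\newtheorem{uw}[tw]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\bez}{\setminus}
\newcommand{\gen}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[The least number of generators]{The least number of generators for mapping class groups of nonorientable surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least number of generators for the mapping class groups of a nonorientable surface of genus $g\geq3$ with any number of boundary components and punctures. The formula is exact for every odd $g$ and every $g\geq10$. In genus $4$, $6$ and $8$ it is exact outside an explicit list of cases, in which the number is determined up to one.
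\end{abstract}

\maketitle

\section{Introduction}
Write $N_{g,s}^n$ for the compact connected nonorientable surface of genus $g$ with $s$ boundary components and $n$ punctures, omitting indices equal to zero. Its mapping class group $\M(N_{g,s}^n)$ consists of the isotopy classes of diffeomorphisms which fix the boundary pointwise and permute the punctures. For $0\leq k\leq n$, the subgroup $\PM^k(N_{g,s}^n)$ fixes every puncture and preserves the local orientation at the first $k$ of them. We denote by $d(G)$ the least number of generators of a group $G$.

\subsection{Background}
Generators for $\M(N_g)$ were found by Lickorish \cite{Lick} and Chillingworth \cite{Chil}, and for punctured surfaces by Korkmaz \cite{Kor1}. For $g\geq3$, Stukow \cite{St1} gave finite generating sets for all the groups $\PM^k(N_{g,s}^n)$ and $\M(N_{g,s}^n)$, and computed their abelianizations. His sets have at least $g+s+n$ elements. For $g\geq5$, the lower bound given by the abelianization does not depend on $s$.

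Much smaller sets are known when there is no boundary. The mapping class group of a closed orientable surface is generated by two elements \cite{Waj,Kor2}. Szepietowski \cite{Sz} generated $\M(N_g)$ by three elements. Altun\"oz, Pamuk and Yildiz \cite{APY1} reduced this to two for $g\geq19$, and Aybak and Ozden \cite{AO} did so for $g\geq13$. The group $\M(N_g^n)$ is known to be generated by five elements for $g\geq14$ \cite{APY2}; see also the survey \cite{APY3}. We know of no earlier determination of $d(G)$ in these families that allows arbitrary $s$ or $n$.

\subsection{Main results}
Let $g\geq3$ and $r=\lfloor(g-1)/2\rfloor$. To each group $G$ we attach two numbers $\nu$ and $m$:
\[
\begin{array}{l|c|c|c}
G&\nu&m\ (g\text{ odd})&m\ (g\text{ even})\\ \hline
\PM^k(N_{g,s}^n)&n-k&s+n&s+k\\
\M(N_{g,s}^n),\ n\geq2&2&s+1&s
\end{array}
\]
For $n\leq1$ we have $\M(N_{g,s}^n)=\PM^0(N_{g,s}^n)$. By Theorems 6.21 and 6.22 of \cite{St1}, $\mathrm{H}_1(G)\cong\zz_2^h$, where
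\begin{equation}\label{eq:h}
h=\begin{cases}
\nu+1+\max(s,1)&\text{if $g=3$},\\
\nu+2+\max(s,1)&\text{if $g=4$},\\
\nu+2&\text{if $g=5,6$},\\
\nu+1&\text{if $g\geq7$}.
\end{cases}
\end{equation}

\begin{tw}\label{main}
Let $G$ be one of the above groups, and put
\[\rho=\max\left\{h,\ \left\lceil\frac{g+m}{2r}\right\rceil\right\}.\]
Then $d(G)=\rho$, except possibly in the following cases.
\begin{enumerate}
\item $g\in\{6,8\}$, $m=g-4$ and $\rho=2$. Here $d(G)\in\{2,3\}$.
\item $g=4$, $m$ is odd and $2h\leq m+3$. Here $d(G)\in\{\rho-1,\rho\}$.
\end{enumerate}
\end{tw}

We have not been able to decide the exceptional cases. The first consists of finitely many groups, and the second occurs only for $\PM^k$ with $k\geq1$. Thus among all the groups $\M(N_{g,s}^n)$ with $g\geq3$, only $\M(N_{6,2})$, $\M(N_{8,4})$ and $\M(N_{8,4}^1)$ remain. Two special cases of the theorem are worth stating.

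\begin{wn}
If $g\geq5$ and $(g,s)\neq(6,2),(8,4)$, then $d(\M(N_{g,s}))=\lceil(g+s)/2r\rceil$. If $g\geq7$ and $n\geq2$, then $d(\M(N_g^n))=3$.
\end{wn}

The lower bound comes from counting crossed homomorphisms, a method that goes back to Gasch\"utz \cite{Gas}. Related twisted homology groups are computed in \cite{PaS}. For the upper bound, the main case is that of two generators and as many punctures as the lower bound allows. One generator is then an involution away from one or two handles, with the punctures at its fixed points. Recovering twists from a product by conjugation is familiar from \cite{Kor2,Sz}, and the commutator calculation in Lemma \ref{lem:comm} is a variant of those in \cite{APY1}. Proposition \ref{prop:two} uses the cube root of a Dehn twist discovered by Margalit and Schleimer \cite{MS}.

\section{Preliminaries}
Maps are composed from right to left. A \emph{circle} is a simple closed curve missing the boundary and the punctures. A \emph{chain} is a sequence of circles in which consecutive circles cross once and the others are disjoint. We write $S_{\gamma,s}$ for the orientable surface of genus $\gamma$ with $s$ boundary components. Twists on an oriented subsurface are right-handed.

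We use the change of coordinates principle \cite[Section 1.3]{FM} freely. When the complement of a configuration is connected and nonorientable, the orientations of its boundary circles and the local orientations at its punctures impose no constraint.

A circle or simple loop on a nonorientable surface is \emph{good} if its complement is connected and nonorientable. For example, a circle which crosses some two-sided circle exactly once is good, and so is every one-sided circle in even genus. An arc with both ends on one boundary component is called good, one-sided or two-sided if the circle obtained by closing it along the boundary is so. By change of coordinates, good arcs on a given boundary component with the same sidedness are equivalent.

Conjugation by $f$ takes the slide of a puncture along a loop to the slide along the image of that loop. If $a$ and $a'$ cobound an annulus containing one puncture, then $t_at_{a'}^{-1}$ is the slide of that puncture along the core.

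A \emph{full chain} is a chain $\mu,c_1,\dots,c_{g-1}$ in which $\mu$ is one-sided and the $c_i$ are two-sided. Its regular neighbourhood is $N_{g,1}$.

\begin{tw}[\cite{PS}, Theorem 3.1 of \cite{St2}]\label{tw:chain}
For $g\geq3$, the group $\M(N_{g,1})$ is generated by $t_{c_1},\dots,t_{c_{g-1}}$, a crosscap slide $Y$ supported in a neighbourhood of $\mu\cup c_1$, and, if $g\geq4$, the twist about a boundary component $c_0$ of a neighbourhood of $c_1\cup c_2\cup c_3$.
\end{tw}

We also need three standard facts about orientable surfaces; see \cite[Sections 4.4 and 5.1]{FM} and \cite{Kor3}. Let $\gamma\geq2$.
\begin{itemize}
\item[(O1)] The group $\M(S_{\gamma,1})$ is generated by the twists about a \emph{Humphries system}. This is a chain of length $2\gamma$ together with one more circle, which crosses only the fourth circle of the chain, once, and bounds a pair of pants with the first and third. For $\gamma=2$, any chain of length five is such a system.
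\item[(O2)] The group $\M(S_{\gamma,s})$ is perfect for $\gamma\geq3$. For $\gamma=2$, its commutator subgroup contains the boundary twists.
\item[(O3)] Let an orientable surface $S'$ be obtained from $S=S_{\gamma,s}$ by attaching a band. Let $c$ be a circle running once along the band, such that the arc $c\cap S$ does not separate $S$. Then $\M(S')$ is generated by $\M(S)$ and $t_c$.
\end{itemize}
Fact (O3) follows from the Humphries-type generators for $\M(S')$. Up to diffeomorphism there are two cases, according to whether the cocore of the band joins one boundary component of $S'$ to itself or to another. In each case the cocore can be taken to cross one generating circle once and to miss the others.

From now on, some punctures will be declared \emph{oriented}, and mapping classes must preserve the local orientation there. Let $\Gamma(p,q)=\PM^p(N_g^{p+q})$. Let $\widehat\Gamma(p,n)$ be the group of a closed surface with $p$ fixed oriented punctures and $n\geq 2$ further punctures which may be permuted. Cap each boundary component of $N_{g,s}^n$ with a disc containing an oriented puncture. This maps a group $G$ of Theorem \ref{main} onto $\overline G=\Gamma(s+k,n-k)$ or $\overline G=\widehat\Gamma(s,n)$. The kernel $C$ is generated by the boundary twists, so it is central.

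\begin{lem}\label{lem:cap}
$d(G)=\max\{d(\overline G),h\}$.
\end{lem}
\begin{proof}
The inequality $\geq$ is clear. Let $d$ be the maximum, and take $d$ generators of $\overline G$. The vector space $\mathrm H_1(G)$ has dimension at most $d$, and its quotient by the image of $C$ is $\mathrm H_1(\overline G)$. Hence the generators have lifts which span $\mathrm H_1(G)$. These lifts generate a subgroup $H$ with $HC=G$. As $C$ is central, $[H,H]=[G,G]$, and so $H=G$.
\end{proof}

For a subsurface $F$, let $G(F)$ be the group of classes supported in $F$ which fix every puncture and respect the oriented ones. If $F$ has no punctures, this is the image of $\M(F)$. The letter $H$ always denotes a subgroup of the ambient mapping class group.

\begin{lem}\label{lem:peel}
Let $c$ and $e$ be two-sided circles crossing once, and let $f(c)=c$. If $H$ contains $t_c$ and $t_e^{\pm1}f$, then it contains $t_e$ and $f$.
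\end{lem}
\begin{proof}
The group $H$ contains the twist about $t_e^{\pm1}(c)$. By the braid relation, this twist is conjugate to $t_e$ by a power of $t_c$.
\end{proof}

\begin{lem}\label{lem:punct}
Let $F\subset F'$ be nonorientable subsurfaces of genus $\gamma\geq3$, such that $F'\bez F$ is a collar containing one puncture $z$. Call a simple loop at $z$ \emph{standard} if it meets $F$ in a single arc. Suppose that $H$ contains $G(F)$ and the slide along one good standard loop, which is two-sided if $z$ is oriented and one-sided otherwise. Then $H$ contains $G(F')$.
\end{lem}
\begin{proof}
Let $\pi$ be the fundamental group of $F$ with its punctures removed, based on the boundary next to the collar. By the Birman exact sequence (see \cite{Kor1}), $G(F')$ is generated by $G(F)$ and the slides of $z$ along elements of $\pi$. If $z$ is oriented, only the subgroup $\pi^+$ of two-sided loops is used. Conjugating by $G(F)$, we see that $H$ contains the slides along all good standard loops of the given sidedness.

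Take the usual free basis of $\pi$. It consists of one-sided loops $x_1,\dots,x_\gamma$ and of loops $u_j$ around the other boundary components and punctures. The loops $x_i$ and $x_1u_j$ are simple, good and one-sided, and they generate $\pi$. This settles the unoriented case.

Let $L$ be the subgroup generated by the good two-sided simple loops. It contains $x_ix_j$ for $i<j$, as well as $x_2x_3u_j$ and $x_1^2x_2x_3$. Hence it contains $u_j$ and $x_1^2$. Being $G(F)$-invariant, it contains the square of every good one-sided simple loop. Therefore it contains all the Schreier generators of $\pi^+$, namely
\[x_1x_i,\quad x_ix_1^{-1}=x_i^2(x_1x_i)^{-1},\quad u_j,\quad x_1u_jx_1^{-1}=(x_1u_j)^2u_j^{-1}x_1^{-2}.\qedhere\]
\end{proof}

\begin{uw}\label{rem:join}
Suppose that $F$ has one boundary component and only oriented punctures. Let $F_1\subset F$ be a neighbourhood of a full chain, of the same genus as $F$. Join the punctures to two-sided circles of the chain by disjoint arcs which otherwise miss the chain. Each arc defines a loop that follows the arc, goes around the circle and returns. Applying Lemma \ref{lem:punct} to one puncture at a time, we see that $G(F_1)$ and the slides along these loops generate $G(F)$.
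\end{uw}

\begin{lem}\label{lem:cross}
Let $N=F\cup B$ be closed of genus $g=2r+2$, where $B$ is a M\"obius band. Suppose that the punctures of $F$ are oriented and that those of $B$ lie in a disc $D\subset B$. Let $\kappa$ be a two-sided circle which misses $D$ and meets $F$ in a single good one-sided arc. Then $F$ contains a full chain which $\kappa$ extends. For any such chain, $G(N\bez D)$ is generated by $G(F)$, $t_\kappa$ and, if $g=4$, the twist $t_{c_0}$ of the extended chain.
\end{lem}
\begin{proof}
Good one-sided arcs are equivalent, so there is a full chain $\mu,c_1,\dots,c_{2r},\kappa$ with all circles but $\kappa$ in $F$. Its generators from Theorem \ref{tw:chain} lie in $G(F)$, apart from $t_\kappa$ and, for $g=4$, $t_{c_0}$. The extended chain cuts $F$ into two discs, both adjacent to $c_{2r}$. So the punctures of $F$ can be joined to $c_{2r}$ inside $F$, and Remark \ref{rem:join} applies to $N\bez D$.
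\end{proof}

\section{Generators for the groups of subsurfaces}
In this section we start from a prescribed product $A$ of two or four twists, and find a second element which together with $A$ generates the group of a large subsurface.

\begin{lem}\label{lem:comm}
Let $\alpha_0,A',y$ be elements of a group. Put $\alpha_j=y^j\alpha_0y^{-j}$, $A=\alpha_0A'$ and $H=\gen{A,y}$. Suppose that $\alpha_0\alpha_1\alpha_0=\alpha_1\alpha_0\alpha_1$, that $\alpha_1$ commutes with $A'$, and that $yA'y^{-1}$ commutes with $A$. Then:
\begin{enumerate}
\item $\alpha_i^{-1}\alpha_j\in H$ for all $i,j$;
\item if also $\alpha_0\alpha_1^{-1}\in H$, then $H$ contains every perfect subgroup of $\gen{H,\alpha_1}$.
\end{enumerate}
\end{lem}
\begin{proof}
With $A_1=yAy^{-1}$ we have
\[AA_1A^{-1}A_1^{-1}=\alpha_0\alpha_1\alpha_0^{-1}\alpha_1^{-1}=\alpha_1^{-1}\alpha_0.\]
Conjugation by powers of $y$ gives (1).

In (2), the group $H$ is generated by $y$, $\alpha_1A'$ and $\alpha_0\alpha_1^{-1}$. The second of these commutes with $\alpha_1$. Moreover
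\begin{gather*}
\alpha_1^{\pm1}y\alpha_1^{\mp1}=\alpha_1^{\pm1}\alpha_2^{\mp1}y,\qquad
\alpha_1^{-1}(\alpha_0\alpha_1^{-1})\alpha_1=\alpha_1^{-1}\alpha_0,\\
\alpha_1(\alpha_0\alpha_1^{-1})\alpha_1^{-1}=(\alpha_0^{-1}\alpha_1)(\alpha_0\alpha_1^{-1}),
\end{gather*}
and all these elements lie in $H$. So $H$ is normal in $\gen{H,\alpha_1}$, with cyclic quotient.
\end{proof}

\begin{prop}\label{prop:three}
Let $r\geq3$. Let $S_1\subset S$ be subsurfaces without punctures, diffeomorphic to $S_{r,1}$ and $S_{r,2}$, and let $a,b\subset S_1$ cross once. There is $y\in G(S)$ such that, for every $f$ supported outside $S_1$, the group $H=\gen{t_at_b^{-1},yf}$ contains $G(S)$.
\end{prop}
\begin{proof}
View $S$ as a neighbourhood of a chain $c_1,\dots,c_{2r+1}$, and $S_1$ as a neighbourhood of its first $2r$ circles. Let $S_2\cong S_{3,1}$ be a neighbourhood of the first six.

Take a Humphries system of $S_2$ consisting of a chain
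\[b_3,\ b_0,\ a_0,\ a_1,\ a_2,\ b_2\]
and a circle $b_1$ crossing $a_1$. Each of the tuples
\[(b_0,a_0,a_1,b_1;\,b_2),\qquad (b_1,a_1,a_2,b_2;\,b_3)\]
consists of a chain of length four and a nonseparating circle disjoint from it. Hence some $y_0\in G(S_2)$ maps the first tuple to the second. A tuple of this type can be found in $S_2\bez c_7$: take $c_1,\dots,c_4$ and a boundary component of a neighbourhood of $c_1\cup\dots\cup c_5$. So we may assume that the first tuple misses $c_7$. Moving the whole picture by an element of $G(S_1)$, we may also assume that $a_0=a$ and $b_0=b$. Put
\[y=y_0\,t_{c_7}t_{c_8}\cdots t_{c_{2r+1}}.\]
Then $yf$ acts on the first tuple as $y_0$ does.

Write $\alpha_j=t_{a_j}$ and $\beta_j=t_{b_j}$. Lemma \ref{lem:comm} applies to $yf$ and $A'=\beta_0^{-1}$. Since $a_2$ misses $a_0$ and $b_0$, conjugating $\alpha_0\beta_0^{-1}$ by $\alpha_0^{-1}\alpha_2\in H$ gives $\beta_0^{-1}\alpha_0\in H$. Hence $H$ contains
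\[(\beta_0^{-1}\alpha_0)(\alpha_0^{-1}\alpha_1)(\alpha_1^{-1}\beta_1)=\beta_0^{-1}\beta_1=\beta_1\beta_0^{-1},\]
and therefore also
\[(\alpha_0\beta_0^{-1})(\beta_0\beta_1^{-1})(\beta_1\alpha_1^{-1})=\alpha_0\alpha_1^{-1}.\]
The group $\gen{H,\alpha_1}$ contains all seven Humphries twists. By (O1), (O2) and Lemma \ref{lem:comm}(2), $G(S_2)\subset H$. In particular $H$ contains $t_{c_6}$ and $t_{c_7}\cdots t_{c_{2r+1}}f$. Lemma \ref{lem:peel} now gives $t_{c_7},\dots,t_{c_{2r+1}}\in H$ in turn, and (O3) finishes the proof.
\end{proof}

\begin{prop}\label{prop:two}
Let $a,b\subset S_{2,2}$ cross once. Then $\M(S_{2,2})$ is generated by $t_at_b^{-1}$ and one more element.
\end{prop}
\begin{proof}
The boundary twists are central and lie in the commutator subgroup. It is therefore enough to generate the pure mapping class group of a closed orientable surface $X$ of genus two with punctures $P,P'$. We may choose the pair $a,b$ as we like.

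\emph{The model.} Let $R$ be multiplication by $\zeta=e^{2\pi i/3}$ on the torus $\mathbb C/\zz[\zeta]$, and let $P=0$. The torus consists of two equilateral triangles with vertices at $P$. For $j=0,1,2$, let $e_j$ be the segment which joins their centres across the side of direction $\zeta^j$.

Remove small round discs about the two centres, and glue in an annulus $\mathbb R/\zz\times[0,1]$ with coordinates $(\varphi,t)$, so that $e_j$ ends at $(j/3,0)$ and $(-j/3,1)$. This is the surface $X$. Extend $R$ by
\[R(\varphi,t)=\bigl(\varphi+(1+t)/3,\ t\bigr).\]
Then $R^3=t_\beta^{\pm1}$, where $\beta$ is the core of the annulus.

Let $a_0$ be a horizontal closed geodesic slightly above $P$, and let $b_0=e_0\cup\{\varphi=0\}$. Put $a_j=R^j(a_0)$ and $b_j=R^j(b_0)$ for $j=1,2$. The $a_j$ cross each other once and miss $\beta$. The circle $b_j$ crosses $a_j$ and $\beta$ once each and misses the other $a_i$. Also $b_0\cap b_1=\emptyset$, and hence $b_1\cap b_2=\emptyset$. Thus
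\[b_0,a_0,a_1,b_1\qquad\text{and}\qquad b_2,\beta,b_1,a_1,a_0\]
are chains.

Let $P'=(2/3,0)$. Consider the arc which runs from $P'$ along $e_2$ to $(1/3,1)$, and then along $\varphi=1/3$ to $(1/3,0)=R^{-1}(P')$. It misses $a_0,a_1,b_0$ and crosses $a_2$ once. Let $y$ be the map which first pushes $P'$ along this arc and then applies $R$. It fixes $P$ and $P'$, and
\[y(b_0)=b_1,\qquad y(a_0)=a_1,\qquad y(a_1)=a_2.\]
The circle $a_3=y(a_2)$ is obtained from $a_0$ by pushing a finger over $P'$ along an arc $\tau$. This arc follows $e_0$ from $a_0$ to $(0,1)$, and then the segment $\varphi=(2+t)/3$. After a small displacement, $\tau$ meets the chain $b_0,a_0,a_1,b_1$ only at its initial point.

\emph{Slides of $P'$.} Let $H=\gen{t_{a_0}t_{b_0}^{-1},y}$. By Lemma \ref{lem:comm}(1), $H$ contains $t_{a_0}^{-1}t_{a_3}$. This is the slide of $P'$ along a loop $\bar a_0$ which reaches $a_0$ by $\tau$ and goes around it. The intersection $L$ of $H$ with the slide subgroup $\pi_1(X\bez P,P')$ is invariant under
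\[t_{b_0}t_{a_0}^{-1},\qquad t_{a_1}^{-1}t_{a_0},\qquad t_{b_1}t_{a_1}^{-1}\in H.\]
The first two act on $\bar a_0$ as $t_{b_0}$ and $t_{a_1}^{-1}$. So they multiply $\bar a_0$ by loops $\bar b_0$ and $\bar a_1$, which reach $b_0$ and $a_1$ along $\tau$ and $a_0$ and go around them. Hence $\bar b_0,\bar a_1\in L$. In the same way, the third element applied to $\bar a_1$ gives a loop $\bar b_1\in L$. The complement of the chain $b_0,a_0,a_1,b_1$ is a disc containing both punctures, so these four loops generate $\pi_1(X\bez P,P')$. Thus $H$ contains the kernel of the map forgetting $P'$.

\emph{The quotient.} When $P'$ is forgotten, $y$ becomes $R$, so the image of $H$ contains $t_\beta$. Lemma \ref{lem:peel}, applied to $t_\beta$ and $t_{b_0}t_{a_0}^{-1}$, shows that the image contains $t_{b_0}$ and $t_{a_0}$. Conjugation by $R$ gives all the twists about the chain $b_2,\beta,b_1,a_1,a_0$. These generate by (O1).
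\end{proof}

\begin{prop}\label{prop:four}
Let $g=2r+2\geq10$ and $F=N_{g,2}$. Let $T,T'\subset F$ be disjoint oriented one-holed tori, and let $a,b\subset T$ and $a',b'\subset T'$ be pairs of circles crossing once. Then $\M(F)$ is generated by $A=t_at_b^{-1}t_{a'}t_{b'}^{-1}$ and one more element.
\end{prop}
\begin{proof}
Start with $S_{2,1}$ and a chain $\ell_1,\dots,\ell_5$ in it. A parallel copy of $\ell_2$ can be routed through the hole. This gives an arc which crosses $\ell_1$ and $\ell_3$ once each and misses the other $\ell_i$. We now close up five arcs into circles, each by attaching a new band that keeps the surface orientable:
\begin{itemize}
\item the arc just described gives $a_2$;
\item a cocore of the band of $a_2$ gives $a_1$;
\item two disjoint cocores of the band of $a_1$ give $b_1$ and $a_0$;
\item a cocore of the band of $a_0$ gives $b_0$.
\end{itemize}
The resulting surface $S_1$ has Euler characteristic $-8$. It contains two disjoint subsurfaces of genus two, namely $S_{2,1}$ and a neighbourhood of the chain $b_0,a_0,a_1,b_1$. Hence $S_1\cong S_{4,2}$. By (O1) and (O3), the twists about our ten circles generate $\M(S_1)$. By change of coordinates, there is $y_0\in\M(S_1)$ taking the chain
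\[(c_1,\dots,c_6)=(b_0,a_0,a_1,a_2,\ell_1,\ell_2)\]
to the chain $(b_1,a_1,a_2,\ell_3,\ell_4,\ell_5)$.

Extend $c_1,\dots,c_6$ by a nonseparating circle $c_7\subset S_1$. Extend it further by $c_8,\dots,c_{2r}$, each running once along a new band, where the first band has both ends on the same boundary component. We obtain a surface $S\cong S_{r,3}$. By (O3), $\M(S)$ is generated by $\M(S_1)$ and $t_{c_8},\dots,t_{c_{2r}}$.

Now view $F$ as a neighbourhood of a full chain $\mu,c_{2r+1},\dots,c_1$ with a small disc removed near $c_1$. By change of coordinates, we can identify $S$ with a neighbourhood of $c_1\cup\dots\cup c_{2r+1}$ minus that disc, matching the circles $c_1,\dots,c_{2r}$. The complement of two disjoint one-holed tori in $F$ is connected and nonorientable. So we may also assume that $A=t_{a_0}t_{b_0}^{-1}t_{\ell_1}t_{\ell_2}^{-1}$. Let $Y$ be the crosscap slide of Theorem \ref{tw:chain}, supported near $\mu\cup c_{2r+1}$. Put
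\[y=y_0\,t_{c_8}\cdots t_{c_{2r}}Y,\qquad H=\gen{A,y}.\]
Then $y$ acts on $c_1,\dots,c_6$ as $y_0$ does.

Lemma \ref{lem:comm} applies with $\alpha_0=t_{a_0}$ and $A'=t_{b_0}^{-1}t_{\ell_1}t_{\ell_2}^{-1}$. Here $\alpha_1,\alpha_2,\alpha_3$ are the twists about $a_1,a_2,\ell_3$. Since $\alpha_3$ commutes with $\alpha_0$ and $\alpha_1$, we get
\[\alpha_0\alpha_1^{-1}=(\alpha_3^{-1}\alpha_0)(\alpha_1^{-1}\alpha_3)\in H.\]
The group $\gen{H,\alpha_1}$ contains all the $\alpha_j$ and $A'$. By Lemma \ref{lem:peel}, used with $a_0$ and then with $a_2$, it contains $t_{b_0},t_{\ell_1},t_{\ell_2}$. Conjugation by $y$ gives $t_{b_1},t_{\ell_4},t_{\ell_5}$. So it contains the perfect group $G(S_1)$, and hence $G(S_1)\subset H$.

The slide $Y$ fixes $c_1,\dots,c_{2r-1}$. Lemma \ref{lem:peel}, used with these circles from $c_7$ on, gives $t_{c_8},\dots,t_{c_{2r}},Y\in H$. Thus $H$ contains $G(S)$ and all the generators of Theorem \ref{tw:chain} for the full chain. Finally, $G(S)$ contains the twist about the boundary of the removed disc. Modulo this twist, the disc is an oriented puncture which can be joined to $c_1$ inside $S$. Remark \ref{rem:join} gives $H=\M(F)$.
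\end{proof}

\section{Two generators for the groups $\Gamma(p,q)$}

\begin{tw}\label{tw:base}
Each of the following groups is generated by two elements:
\begin{enumerate}
\item $\Gamma(g-2,0)$ for odd $g\geq3$, and $\Gamma(g-3,1)$ for odd $g\geq7$;
\item $\Gamma(g-5,0)$ for even $g\geq6$, and $\Gamma(g-5,1)$ for even $g\geq8$;
\item $\Gamma(g-4,1)$ for even $g\geq10$.
\end{enumerate}
\end{tw}

For $g=3$, Theorem \ref{tw:chain} and Lemma \ref{lem:peel} show that $t_{c_1}$ and $t_{c_2}Y$ generate $\M(N_{3,1})$, and hence $\Gamma(1,0)$. For the closed surface this pair is due to Korkmaz; see \cite{APY3}. The rest of the section treats $g\geq5$.

\subsection{Involutions}\label{sec:inv}
Let $X$ be a closed orientable surface of genus $\gamma\geq1$. Let $\iota$ be a hyperelliptic involution of $X$, with fixed points $w_1,\dots,w_{2\gamma+2}$, and let $B_i$ be small invariant discs about them. For $1\leq i\leq2\gamma$, choose an arc $e_i$ from $w_i$ to $w_{i+1}$, so that the circles $e_i\cup\iota(e_i)$ form a chain.

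The complement of this chain is a disc containing $w_{2\gamma+2}$. So there are circles $u_i$ which miss all the $B_j$ and cross the chain exactly once, at a point of $\iota(e_i)$. The circle $\iota(u_i)$ is nonseparating, crosses $e_i$ once, and misses the other $e_j$.

We modify $X$ in two ways. First, we can \emph{blow up} $w_i$, turning $B_i$ into a M\"obius band. The involution extends, and near the core of the band it is the reflection in the core.

Second, near a point where $\iota$ is a reflection, we can \emph{add a handle}. That is, we form the equivariant connected sum with the torus $\mathbb R^2/\zz^2$, on which $\iota$ exchanges the coordinates. This produces an invariant one-holed torus $T$, containing circles $a$ and $b=\iota(a)$ which cross once. As $\iota$ reverses the orientation of $T$, we have
\begin{equation}\label{eq:square}
(t_a\iota)^2=t_at_b^{-1}.
\end{equation}

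\subsection{Cases (1) and (2)}
Take $\gamma=r-1$. Blow up $w_1$ and add a handle $T$ on the core. This turns $B_1$ into a subsurface $Q\cong N_{3,1}$. If $g$ is even, blow up $w_2$ as well. We obtain $N=N_g$. The punctures are as follows.
\begin{itemize}
\item For odd $g$ they are $w_2,\dots,w_{2r}$. The unoriented puncture, if there is one, is $w_2$.
\item For even $g$ the oriented punctures are $w_3,\dots,w_{2r-1}$. The unoriented puncture, if there is one, is a point on the core of $B_2$.
\end{itemize}
The element $x=t_a\iota$ belongs to the group in question.

Choose a M\"obius band $M\subset Q\bez T$. Let $S^+$ be the complement of $M$, of $B_2$, and of the discs $B_i$ about the other punctures. It is orientable of genus $r$. Prolong $e_1$ to $M$ inside $Q\bez T$, and let $S_0$ be $S^+$ cut along $e_1,\dots,e_{2r-2}$. Let $D$ be the component of $N\bez S_0$ containing $M$ and $B_2$.

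For odd $g$ we have $S_0\cong S_{r,2}$, and we put $S=S_0$. For even $g$ we have $S_0\cong S_{r,1}$, and $D$ is a one-holed Klein bottle. In this case we add to $S_0$ an untwisted band in $D$, which misses the punctures and passes once through each of $M$ and $B_2$. This gives $S\cong S_{r,2}$.

If there is an unoriented puncture, let $v$ be its slide along a one-sided loop in $D$, taking the core of $B_2$ when $g$ is even. Otherwise let $v=1$; this is always so when $r=2$. By \eqref{eq:square} and Propositions \ref{prop:three} and \ref{prop:two}, there is $y\in G(S)$ such that
\[H=\gen{x,yv}\]
contains $G(S)$. Hence $H$ contains $v$ and $\iota$. We show in three steps that $H$ is the whole group.

\emph{Step 1: $G(S^+)\subset H$.} The circles $u_i$ lie in $S_0$, so $H$ contains the twists about the circles $\iota(u_i)$. Undo the cuts one at a time and apply (O3).

\emph{Step 2: $G(Q)\subset H$.} Isotope $\iota$ to be the identity on $\partial Q$ and on the circles $\partial B_i$. It becomes the product of an element $\iota_Q\in G(Q)$, an element of $G(S^+)$, and a power of $v$. Here we use that the mapping class group of a M\"obius band is trivial, and that with one puncture it is generated by the slide. So $\iota_Q\in H$.

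Cap $Q$ with a disc containing an oriented puncture $z$. This kills only $t_{\partial Q}$, which lies in $G(S^+)$. The resulting group is an extension of $\M(N_3)$ by the group $\pi^+$ of two-sided loops in $\pi_1(N_3,z)$. By \cite{BC}, the action on $\mathrm H_1(T)$, which is $\mathrm H_1(N_3)$ modulo torsion, identifies $\M(N_3)$ with $\mathrm{GL}_2(\zz)$. This group is generated by $t_a$, $t_b$ and $\iota_Q$.

Join $z$ to $T$ by an arc $\tau$ missing $M$, and let $\Pi\subset\pi^+$ be the corresponding copy of $\pi_1(T)$. The slides along $\Pi$ are supported in $Q\bez M$, so they lie in $H$. The complement of $T$ in $N_3$ is a M\"obius band. Its fundamental group has a generator $\lambda$ with $\lambda^2\in\Pi$, and $\pi^+$ is generated by $\Pi$ and $\lambda\Pi\lambda^{-1}$.

The involution preserves the orientation at $z$ and reverses that of $T$. Hence $\tau$ and $\iota(\tau)$, joined along $\partial T$, form an odd power of $\lambda$. Therefore $\iota(\Pi)=\lambda\Pi\lambda^{-1}$, and $H$ contains all of $\pi^+$. This proves the claim.

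\emph{Step 3.} Choose a one-sided circle $\mu\subset Q$ which passes once through $M$ and crosses $a$ once. By change of coordinates in $S^+$, it extends to a full chain $\mu,c_1=a,c_2,\dots,c_{2r}$ with all $c_i\subset S^+$. By Steps 1 and 2, $H$ contains the generators of Theorem \ref{tw:chain} for this chain. Each puncture outside $B_2$ can be joined to some $c_i$ without meeting $M$ or $B_2$, and the resulting slides lie in $G(S^+)$. By Remark \ref{rem:join}, $H$ contains $G(N\bez B_2)$.

For odd $g$, this is the group of all classes preserving the local orientation at every puncture. For even $g$, choose $\kappa\subset S$ running once along the added band and crossing some circle of $S_0$ once. Then $t_\kappa\in H$, and $\kappa$ meets $N\bez B_2$ in a good one-sided arc. By Lemma \ref{lem:cross}, $H$ again contains all classes preserving the local orientation at every puncture. Since $v\in H$, the proof is complete in both cases. \qed

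\subsection{Case (3)}
Take $\gamma=r-2$ and write $w=w_{2\gamma+2}$. Inside the disc about $w$, remove two smaller discs exchanged by $\iota$, and identify their boundaries by $\iota$. The surface becomes $N_{g-4}$, and $\iota$ acts as a reflection near the resulting circle $\beta$. Add two handles $T,T'$ on $\beta$, to obtain $N=N_g$.

The $g-4$ points $w_i$ are the oriented punctures. The unoriented puncture $z$ is a point of $\beta$ away from the handles. Let $\tau$ be a radial arc from $w$ to $z$. Let $D$ be a disc neighbourhood of $\tau$. For $1\leq i\leq2\gamma+1$, let $E_i$ be a disc neighbourhood of $w_i\cup e_i\cup\dots\cup e_{2\gamma}$, chosen so that these discs are nested.

Put $x=t_at_{a'}\iota$. Then $x^2=t_at_b^{-1}t_{a'}t_{b'}^{-1}$. By Proposition \ref{prop:four}, there is $y$ such that $H=\gen{x,y}$ contains $G(N\bez(D\cup E_1))$. In particular, $H$ contains $\iota$ and the twists about the circles $\iota(u_i)$.

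Suppose that $G(N\bez(D\cup E_i))\subset H$, where $i\leq2\gamma$. The circle $\iota(u_i)$ is good and misses $D$. It meets $E_i$ in one arc, which separates $w_i$ from the other punctures of $E_i$. Push this arc over $w_i$ and out of $E_i$, to get a circle $u'$. Then $t_{\iota(u_i)}t_{u'}^{-1}\in H$ is the slide of $w_i$ along a good two-sided standard loop. By Lemma \ref{lem:punct}, $G(N\bez(D\cup E_{i+1}))\subset H$. The last disc contains a single oriented puncture, so by induction $G(N\bez D)\subset H$.

The circle $\tau\cup\iota(\tau)$ is one-sided, because $\iota$ preserves the local orientation at $w$ and reverses it at $z$. Let $v$ be the slide of $z$ along this circle, starting along $\tau$ and making a small detour around $w$. It drags $\tau$ to $\iota(\tau)$. So $v^{-1}\iota$ preserves $\tau$ and all local orientations, and therefore lies in $G(N\bez D)$. Hence $v\in H$. The loop of $v$ is standard and good, and Lemma \ref{lem:punct} gives $H=\Gamma(g-4,1)$. \qed

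\section{Generators for the groups $\Gamma(p,q)$ and $\widehat\Gamma(p,n)$}
We now show that each further generator accounts for $2r$ further punctures.

\begin{lem}\label{lem:ext}
Let $F\subset F'$ have genus $2r+1$ and one boundary component, where $F'\bez F$ is a collar containing $l\leq2r$ punctures, all oriented. Let $\mu,c_1,\dots,c_{2r}$ be a full chain in $F$. There is $P\in G(F')$ with the following property. For every $f$ which fixes $c_1,\dots,c_l$, the group $H=\gen{G(F),Pf}$ contains $G(F')$ and $f$.
\end{lem}
\begin{proof}
Choose $F=F_0\subset\dots\subset F_l=F'$ by adding collars which contain one puncture $z_i$ each. The complement of $c_1\cup\dots\cup c_i$ is connected and nonorientable. So there is a two-sided standard loop at $z_i$ which crosses $c_i$ once and misses $c_1,\dots,c_{i-1}$. Let $P_i\in G(F_i)$ be the slide along it, and put $P=P_1\cdots P_l$.

Suppose that $G(F_{i-1})\subset H$. Then $H$ contains $P_i\cdots P_lf$, which takes $c_i$ to $P_i(c_i)$. The circles $c_i$ and $P_i(c_i)$ cobound an annulus containing only $z_i$. Hence $H$ contains the slide of $z_i$ along a standard loop parallel to $c_i$. This loop is good and two-sided, so $G(F_i)\subset H$ by Lemma \ref{lem:punct}. The lemma follows by induction.
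\end{proof}

For $\Gamma=\Gamma(p,q)$ or $\widehat\Gamma(p,n)$, the number $m$ of the introduction is the number of orbits of punctures if $g$ is odd, and is $p$ if $g$ is even. The number $\nu$ is $q$ or $2$, respectively.

\begin{tw}\label{tw:upper}
Let $d\geq3$ and $g+m\leq2rd$. Suppose that $d\geq\nu+1$ if $g\geq7$, that $d\geq\nu+2$ if $g=3,5,6$, and that $d\geq\nu+3$ if $g=4$. Then $\Gamma$ is generated by $d$ elements.
\end{tw}
\begin{proof}
Forgetting an oriented puncture is surjective, so we may assume that $g+m=2rd$.

\emph{The decomposition.} Write $N=F\cup B$, where $F$ has genus $2r+1$ and one boundary component. Here $B$ is a disc if $g$ is odd and a M\"obius band if $g$ is even. Let $D\subset B$ be a disc, equal to $B$ if $g$ is odd. Let $F_0\subset F$ be obtained by removing a collar. We place the punctures as follows.
\begin{itemize}
\item The disc $D$ contains one oriented puncture $z_0$ and all the unoriented ones. There is one exception: if $g\geq7$ is odd and $\Gamma=\Gamma(p,q)$ with $q\geq1$, one unoriented puncture goes into $F_0$ instead.
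\item The subsurface $F_0$ contains $2r-2$ punctures in all.
\item The remaining oriented punctures lie in the collar $F\bez F_0$.
\end{itemize}
Fix a full chain $\mu,c_1,\dots,c_{2r}$ in $F_0$. Fix also a good one-sided arc $\varepsilon$ in $F$ which crosses $c_{2r}$ once and misses the rest of the chain. For even $g$, close $\varepsilon$ through $B\bez D$ to a two-sided circle $\kappa$.

Let $z_1,z_2,\dots$ be the unoriented punctures of $D$, placed in successive collars around $z_0$ with $z_1$ outermost. Let $v_j$ be the slide of $z_j$ along a good one-sided standard loop. For odd $g$ we take this loop to meet $F$ in $\varepsilon$, and for even $g$ we take it inside $B$.

For $\Gamma(p,q)$, let $\mathcal L$ be the list of the $v_j$. For $\widehat\Gamma(p,n)$, let $\sigma_j$ be the elementary braids in $D$ exchanging $z_j$ and $z_{j+1}$. We can arrange that $v_{j+1}=\sigma_jv_j\sigma_j^{-1}$ and that $v_1$ commutes with $\sigma_2,\dots,\sigma_{n-1}$. In this case let
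\[\mathcal L=(\sigma_1,\ v_1\sigma_1\cdots\sigma_{n-1}).\]
The second entry conjugates $\sigma_j$ to $\sigma_{j+1}$ for $j\leq n-2$, so $\gen{\mathcal L}$ contains all the $\sigma_j$ and $v_j$. In both cases Lemma \ref{lem:punct} shows that
\begin{equation}\label{eq:rest}
\Gamma=\gen{G(N\bez D),\mathcal L}.
\end{equation}

\emph{The first two generators.} By Theorem \ref{tw:base}(1) in genus $2r+1$, Lemma \ref{lem:cap} and \eqref{eq:h}, the group $G(F_0)$ is generated by two elements $x,y$.

Suppose that $g\geq7$, that $\mathcal L$ is nonempty, and that all punctures of $F_0$ are oriented. Then the first entry $f$ of $\mathcal L$ is supported in $B$, so it commutes with $G(F_0)$. By \eqref{eq:h}, the abelianization of $G(F_0)$ has order at most two. After changing the generating pair, we may assume that $y$ lies in the commutator subgroup. The group $\gen{x,yf}$ has the same commutator subgroup as $G(F_0)$, so it contains $y$ and $f$. In this situation we replace $y$ by $yf$ and delete $f$ from $\mathcal L$.

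\emph{The remaining generators.} By the hypothesis on $d$, the list $\mathcal L$ now has at most $d-2$ entries, and at most $d-3$ if $g=4$. Pad it with identity elements to a list $f_3,\dots,f_d$, except that for $g=4$ we take $f_d$ to be the twist $t_{c_0}$ of Lemma \ref{lem:cross}. For even $g$, replace $f_d$ by $t_\kappa f_d$.

Put $l_i=2r-1$ if $f_i$ involves $t_\kappa$, or if $g$ is odd and $f_i$ involves a slide. Put $l_i=2r$ otherwise. Then $f_i$ fixes $c_1,\dots,c_{l_i}$. Moreover
\[(2r-2)+1+\sum_{i=3}^dl_i+\delta=2rd-g=m,\]
where $\delta$ is the number of orbits of unoriented punctures in $D$ for odd $g$, and $\delta=0$ for even $g$. So the collar $F\bez F_0$ contains exactly $\sum l_i$ punctures.

Divide this collar into $d-2$ collars, containing $l_3,\dots,l_d$ punctures. Lemma \ref{lem:ext} provides elements $P_i$ such that
\[H=\gen{x,y,P_3f_3,\dots,P_df_d}\]
contains $G(F)$ and all the $f_i$. For odd $g$ we have $F=N\bez D$. For even $g$, Lemma \ref{lem:peel} used with $c_{2r}$ separates $t_\kappa$ from $f_d$, and Lemma \ref{lem:cross} gives $G(N\bez D)\subset H$. In both cases $H=\Gamma$ by \eqref{eq:rest}.
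\end{proof}

\section{Homological bounds for mapping class groups}
\subsection{Crossed homomorphisms}
Let $V=\mathrm H_1(N_g;\zz_2)$, and let $\eta\in V$ be the class satisfying $\eta\cdot u=u\cdot u$ for all $u$. Put $W=\eta^\perp$ if $g$ is odd, in which case $V=W\oplus\gen\eta$. Put $W=\eta^\perp/\gen\eta$ if $g$ is even. In both cases $\dim W=2r$, and every good two-sided circle has nonzero class in $W$.

\begin{prop}\label{prop:lower}
Let $\Gamma=\Gamma(p,q)$ or $\widehat\Gamma(p,n)$. Then $2r\,d(\Gamma)\geq g+m$ if $g\neq4$, and $2r\,d(\Gamma)\geq g+m-1$ if $g=4$.
\end{prop}
\begin{proof}
For even $g$ we forget the unoriented punctures, so that $\Gamma=\Gamma(m,0)$. If no puncture is fixed by $\Gamma$, the assertion only says that $\Gamma$ is not cyclic, which is clear. So assume that some puncture $z$ is fixed.

A crossed homomorphism $\phi\colon\Gamma\to W$, that is, a map with $\phi(ff')=\phi(f)+f\phi(f')$, is determined by its values on a generating set. It therefore suffices to find $g+m$ linearly independent ones, or $g+m-1$ if $g=4$.

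Let $L$ be the first integral homology of the surface with its punctures removed. Let $x_1,\dots,x_g$ be the cores of the crosscaps. Consider the following functions $L\to\zz_4$.
\begin{itemize}
\item The homomorphisms $\lambda$ with values in $\{0,2\}$ which agree on loops around punctures in the same orbit. They form a $\zz_2$-space of dimension $g+m-1$.
\item The function $\theta$ which factors through $V$ and satisfies $\theta(x_i)=1$ and $\theta(u+u')=\theta(u)+\theta(u')+2\,u\cdot u'$.
\item The homomorphism $\omega$ with $\omega(x_i)=1$, which takes the value $2g$ on the loop around $z$ and vanishes on the loops around the other punctures.
\end{itemize}
Let $\xi$ be any of these, and let $f\in\Gamma$. Then $\xi\circ f^{-1}-\xi$ is a homomorphism with values in $\{0,2\}$ which vanishes on the loops around the punctures. Hence it has the form $u\mapsto2\,u\cdot\phi_\xi(f)$, where $\phi_\xi\colon\Gamma\to V$ is a crossed homomorphism.

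A twist $t_a$ adds to $u$ a multiple of $a$, with coefficient congruent to $u\cdot a$ modulo $2$. This gives
\begin{equation}\label{eq:twist}
\phi_\lambda(t_a)=\tfrac{\lambda(a)}2\,a,\qquad
\phi_\theta(t_a)=\bigl(\tfrac{\theta(a)}2+1\bigr)a,\qquad
\phi_\omega(t_a)=\tfrac{\omega(a)}2\,a.
\end{equation}
The crosscap slide $Y$ acts by $x_1\mapsto-x_1$ and $x_2\mapsto x_2+2x_1$. It fixes the other $x_i$ and the loops around the punctures. Thus
\begin{equation}\label{eq:Y}
\phi_\lambda(Y)=\phi_\theta(Y)=0,\qquad\phi_\omega(Y)=x_1+x_2.
\end{equation}
By Theorem 4.2 of \cite{St1}, the group $\Gamma(m,0)$ is generated by twists and a crosscap slide. So for even $g$ all the $\phi_\xi$ take values in $\eta^\perp$. In both parities we may therefore project them to $W$.

Suppose that $\phi_\lambda+\alpha\phi_\theta+\beta\phi_\omega=0$ in $W$, with $\alpha,\beta\in\zz_2$. By \eqref{eq:Y}, $\beta=0$. If $\alpha=1$, then \eqref{eq:twist} gives $\lambda(a)=\theta(a)+2$ for every good two-sided circle $a$. For $g\geq5$, three such circles bound a pair of pants without punctures. Both $\lambda$ and $\theta$ sum to zero over these circles, so we get $0=6$ in $\zz_4$, which is false.

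If $\alpha=0$, then $\lambda$ vanishes on all good two-sided circles. By the proof of Lemma \ref{lem:punct}, these span the two-sided classes. This leaves at most a one-dimensional space of $\lambda$. Hence the $\phi_\lambda$ and $\phi_\omega$ span a space of dimension at least $g+m-1$. For $g\geq5$, $\phi_\theta$ adds one more dimension.

It remains to find one more crossed homomorphism for $g=3$. Here $\Gamma$ maps onto $\M(N_3)=\mathrm{GL}_2(\zz)$, which acts on $W=\zz_2^2$ by reduction modulo $2$. The group $\mathrm{PGL}_2(\zz)$ is generated by the involutions
\[R_1=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
R_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
R_3=\begin{pmatrix}-1&1\\0&1\end{pmatrix},\]
subject to the further relations $(R_1R_2)^2=(R_2R_3)^3=1$. Let $R_2$ and $R_3$ act linearly on $W$, and let $R_1$ act as the translation by $(1,1)$. This defines an affine action, and hence a crossed homomorphism $\psi(f)=f(0)$. The matrix $R_1R_3$ is the image of a twist $t_a$, and $\psi(t_a^2)=(1,0)\neq0$. By \eqref{eq:twist}, all the $\phi_\xi$ vanish on $t_a^2$. So $\psi$ is independent of them.
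\end{proof}

\subsection{Main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem:cap}, $d(G)=\max\{d(\overline G),h\}$. Proposition \ref{prop:lower} gives $d(G)\geq\rho$ for $g\neq4$. For $g=4$ it gives
\[d(G)\geq\max\{h,\lceil(m+3)/2\rceil\}.\]
This equals $\rho$ unless $m$ is odd and $2h\leq m+3$, when it equals $\rho-1$.

For the upper bound, apply Theorem \ref{tw:upper} with $d=\max\{\rho,3\}$. Its hypotheses hold by \eqref{eq:h}, so $d(G)\leq\max\{\rho,3\}$.

Only the case $\rho=2$ remains. Then $g\neq4$ and $\overline G=\Gamma(p,q)$, where $q\leq1$, and $q=0$ if $g\leq6$. The inequality $g+m\leq4r$ says that $p+q\leq g-2$ for odd $g$, and that $p\leq g-4$ for even $g$. Unless $g\in\{6,8\}$ and $p=g-4$, the group $\overline G$ is obtained from a group in Theorem \ref{tw:base} by forgetting punctures. So it is generated by two elements, and $d(G)=2$.
\end{proof}

\end{document}
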